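\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eE}{\mathbb{E}}
\newcommand{\iI}{\mathbb{I}}
\newcommand{\CDMC}{\mathrm{CDMC}}
\newcommand{\CAM}{\mathrm{CAM}}

\title{Random-Coding Exponents for Channel Coding\\
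with Side Information: A Proof Without Binning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the random-coding theorem of Moulin and Wang for
generalized Gel'fand-Pinsker problems. Each pair consisting of a message and
an auxiliary sequence receives an independent uniform label. The encoder takes
the smallest label in a conditional type class. The decoder minimizes the label
multiplied by the size of a conditional type class. There are no bins, no
encoding errors, and no penalty function to optimize. One union bound and one
count of sequences yield the exponents for compound memoryless channels and for
channels with arbitrary memory, under maximum or expected cost constraints.
The construction is an elementary, universal form of the Poisson matching
scheme of Li and Anantharam.
\end{abstract}

\noindent{\bf Index terms}: Gel'fand-Pinsker channel, error exponents,
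compound channels, universal decoding, method of types, Poisson matching,
data hiding.

\section{Introduction}

Gel'fand and Pinsker \cite{GP} found the capacity of a discrete memoryless
channel whose random states are known in advance to the encoder. Their model
became the standard description of data hiding, where the state is a host
signal and an adversary controls the channel \cite{MO,SM}. Random-coding
exponents for such problems were obtained in 2004 by Haroutunian and Tonoyan
\cite{HT}, by Somekh-Baruch and Merhav \cite{SMb}, and by Moulin and Wang
\cite{MW}. In \cite{MW}, the encoder, the adversary and the decoder each observe
their own part of the state. The attack is either a compound discrete
memoryless channel (CDMC) or a channel with arbitrary memory (CAM).

The proof in \cite{MW} rests on binning. The best bin size depends on the type
of the state sequence, so the codebook is a stack of arrays, one per type, and
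the decoder assigns a penalty to each array. One bounds an encoding error and a
decoding error, optimizes the depths and the penalties, and then repeats the
analysis for the CAM model after symmetrizing the attack. The later studies of
exponents by Sabbag and Merhav \cite{SaM} and by Tamir and Merhav \cite{TM}
also work with binning ensembles.

A separate line of work dispenses with bins. Building on \cite{LE}, Li and
Anantharam \cite{LA} proved a one-shot Gel'fand-Pinsker theorem by letting the
encoder and decoder select points of a shared Poisson process. Their decoder
knows the channel, and they remark that the technique does not appear to give
tight error exponents. Liu and Li \cite{LL} extended the method to a class of
attacks, using a decoder matched to a reference channel and a covering of the
class, and recovered the data-hiding rates of \cite{MO}. Li and Li \cite{XL}
combined it with types to obtain second-order rates.

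Here we show that the same selection principle gives the exponents of
\cite{MW}, and that it becomes elementary in this setting. The encoder needs
only a uniform sample from a conditional type class, so the Poisson process can
be replaced by a finite table of uniform labels. Sampling by the smallest label
is familiar from min-wise hashing \cite{Bro}, and our Lemma~\ref{lem:match} is a
variant of the Poisson matching lemma of \cite{LA} for this special case. The
decoder's weights come from minimum conditional entropy decoding \cite{Csi}.
Our contribution is to combine these ideas and to handle both attack models by
a single count. We assume only standard facts about types and divergence.

The result proved is the exponent theorem of \cite{MW} for both models
(Theorems~3.2 and 3.4 there). It contains the direct parts of the capacity
theorems of \cite{MW}. We do not prove the converse parts: an example of Nair,
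El Gamal and Chia \cite{NEC} shows that they fail for general classes of
attacks.

Sec.~\ref{sec:problem} sets up the problem and proves two lemmas.
The theorem is stated in Sec.~\ref{sec:main}, proved in Sec.~\ref{sec:proof},
and discussed in Sec.~\ref{sec:discussion}. The appendices, which the proof does
not use, treat two points in the formulation of \cite{MW} and the example of
\cite{NEC}.

\subsection{Notation}

Alphabets are finite, logarithms have base 2, and $|t|^+=\max(t,0)$.
Boldface letters denote sequences of length $N$. Marginals of a p.m.f.\ $Q$ are
indicated by subscripts, and $H_Q$, $I_Q$, $\eE_Q$ are computed under $Q$.
The joint type of $(\bx,\by)$ is $p_{\bx\by}$, and $T_{\by|\bx}$ is the set of
all $\by'$ with $p_{\bx\by'}=p_{\bx\by}$. We use the following facts from
\cite{CK}. There are at most $(N+1)^{|\calX||\calY|}$ joint types, and if
$Q=p_{\bx\by}$ and $W$ is a channel from $\calX$ to $\calY$, then
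\begin{gather}
(N+1)^{-|\calX||\calY|}\,2^{NH_Q(Y|X)}\le|T_{\by|\bx}|\le 2^{NH_Q(Y|X)},
\label{eq:size}\\
W^N(T_{\by|\bx}\,|\,\bx)\le 2^{-ND(Q\|Q_XW)}.
\label{eq:prob}
\end{gather}
Entropy is continuous, and divergence is lower semicontinuous (l.s.c.) in the
pair of its arguments.

\section{Statement of the Problem}
\label{sec:problem}

The state $S=(S^e,S^a,S^d)$ takes values in
$\calS=\calS^e\times\calS^a\times\calS^d$ and is drawn i.i.d.\ from $p_S$.
The whole sequences $\bS^e$, $\bS^a$ and $\bS^d$ are shown to the encoder,
the adversary and the decoder, respectively. After deleting unused letters we
may assume that $p_{S^e}>0$.

\subsection{Codes and Cost Constraints}

A code of rate $R\ge0$ has a message set $\calM$ of size $\lceil2^{NR}\rceil$,
an encoder $\bx=f_N(\bs^e,m)$ and a decoder $\hat m=g_N(\by,\bs^d)$.
The message is uniformly distributed. In a {\em randomized} code, $(f_N,g_N)$ is
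drawn independently of the message and the state and is hidden from the
adversary. A {\em randomly modulated} code is obtained from a fixed code by
applying a secret, uniformly random permutation to the $N$ coordinates.

Given a cost function $\Gamma:\calS^e\times\calX\to[0,\infty)$, the quantity
$\frac1N\sum_i\Gamma(S^e_i,X_i)$ must be at most $D_1$, either almost surely
({\em maximum cost}) or on average ({\em expected cost}). For a joint p.m.f.\
$P$ and a p.m.f.\ $\lambda$ on $\calS^e$, write
\[
\Gamma(P)=\eE_P\,\Gamma(S^e,X),\qquad
\gamma(\lambda)=\sum_{s^e}\lambda(s^e)\min_x\Gamma(s^e,x).
\]
We assume that codes exist. This means $\gamma(\lambda)\le D_1$ for all
$\lambda$ under maximum cost, and $\gamma(p_{S^e})\le D_1$ under expected cost.

Let $\calU=\{1,\dots,L\}$. The set $\calV_L(\lambda)$ of {\em transmit channels}
consists of the conditional p.m.f.'s $V(x,u|s^e)$ such that
\begin{equation}
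\Gamma(\lambda V)\le D_1\quad\text{(maximum cost)},\qquad\quad
\Gamma(p_{S^e}V)\le D_1\quad\text{(expected cost)}.
\label{eq:transmit}
\end{equation}

\subsection{Attack Channels}

Fix a nonempty compact set $\calA$ of channels $W(y|x,s^a)$. An attack is a
channel $A(\by|\bx,\bs^a)$ from one of two classes.
\begin{description}
\item[CDMC:] $A=W^N$ for some $W\in\calA$.
\item[CAM:] $A$ is arbitrary, except that $A(\by|\bx,\bs^a)>0$ implies
$p_{\bx\bs^a\by}=p_{\bx\bs^a}W$ for some $W\in\calA$.
\end{description}

\subsection{Probability of Error}

The error probability of a fixed code is
\begin{equation}
P_e(f_N,g_N,A)=\frac1{|\calM|}\sum_{m,\bs,\by}p_S^N(\bs)\,
A(\by|f_N(\bs^e,m),\bs^a)\,\iI\{g_N(\by,\bs^d)\ne m\}.
\label{eq:Pe}
\end{equation}
Let $P^*_{e,N}$ be the minimum over randomized codes of the maximum over attacks
of $\eE P_e(f_N,g_N,A)$. The rate $R$ is achievable if $P^*_{e,N}\to0$, and the
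reliability function is $E(R)=\liminf_N-\frac1N\log P^*_{e,N}$.

\subsection{Preliminaries}

For a p.m.f.\ $Q$ of $(S,X,U,Y)$, put
\[
J(Q)=I_Q(U;YS^d)-I_Q(U;S^e)=H_Q(U|S^e)-H_Q(U|YS^d).
\]
Let $p_SVW$ denote the p.m.f.\ $p_S(s)V(x,u|s^e)W(y|x,s^a)$, and define
\[
C_L=\max_{V\in\calV_L(p_{S^e})}\ \min_{W\in\calA}J(p_SVW),\qquad C=\sup_LC_L.
\]

The first lemma contains the whole coding argument.

\begin{lemma}
\label{lem:match}
Let the labels $\tau(m',\bu')$, for $m'\in\calM$ and $\bu'\in\calU^N$, be
independent and uniform on $(0,1)$. Fix a message $m$, a nonempty set
$T\subseteq\calU^N$, and a positive function $k$ on $\calU^N$. Let $\bu^*$
minimize $\tau(m,\cdot)$ over $T$, and let $\hat m$ be the message in the pair
that minimizes $\tau(m',\bu')\,k(\bu')$. Then $\bu^*$ is uniform on $T$, and for
every $\bu\in T$,
\[
\Pr[\hat m\ne m\mid\bu^*=\bu]\le
(|\calM|-1)\,\frac{k(\bu)}{|T|}\sum_{\bu'}\frac1{k(\bu')}.
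\]
\end{lemma}

\begin{proof}
Ties have probability zero. By symmetry, $\bu^*$ is uniform on $T$ and
independent of the smallest label $t=\tau(m,\bu^*)$, whose mean is $1/(|T|+1)$.
Condition on $\bu^*=\bu$ and on $t$. If $\hat m\ne m$, then
$\tau(m',\bu')\le t\,k(\bu)/k(\bu')$ for some $m'\ne m$ and some $\bu'$. These
labels are still uniform, so the union of these events has probability at most
$(|\calM|-1)\,t\,k(\bu)\sum_{\bu'}1/k(\bu')$. Now average over $t$.
\end{proof}

The second lemma approximates a p.m.f.\ without exceeding a cost budget.

\begin{lemma}
\label{lem:round}
Let $\lambda_n\to\lambda$, and let $b_n\ge\gamma(\lambda_n)$ satisfy
$\liminf b_n\ge\Gamma(\lambda V)$. Then there are p.m.f.'s $P_n\to\lambda V$
with $S^e$-marginal $\lambda_n$ and $\Gamma(P_n)\le b_n$. If $\lambda_n$ is a
type of length $N_n\to\infty$, then $P_n$ can be chosen to be a type of length
$N_n$.
\end{lemma}

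\begin{proof}
Start from $\lambda_nV$. In the case of types, round its entries up or down to
multiples of $1/N_n$, preserving the marginal. The result tends to $\lambda V$,
so its cost exceeds $b_n$ by at most some $\epsilon_n\to0$. Keeping $s^e$ and $u$
fixed, move mass from letters $x$ that do not minimize $\Gamma(s^e,\cdot)$ to one
that does, in portions of $1/N_n$ in the case of types. Stop as soon as the cost
is at most $b_n$. This must happen, because moving all such mass leaves the cost
$\gamma(\lambda_n)$. The saving per unit of mass is at least a constant
$\delta>0$. Hence the mass moved is at most $\epsilon_n/\delta$, plus $1/N_n$ in
the case of types.
\end{proof}

\section{Main Results}
\label{sec:main}

\subsection{Random-Coding Exponents for the CDMC and CAM Models}

The exponent of \cite{MW} for the CDMC model is
\begin{equation}
E_{r,L}(R)=\inf_\lambda\ \sup_{V\in\calV_L(\lambda)}\
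\min_{Q:\,Q_{S^eXU}=\lambda V}\ \min_{W\in\calA}\
\Big[D(Q\|p_SVW)+|J(Q)-R|^+\Big].
\label{eq:Er}
\end{equation}
For the CAM model, the two minima are restricted to pairs $(Q,W)$ with
$Q_{XS^aY}=Q_{XS^a}W$. The CAM formula displayed in \cite{MW} omits a
nonnegative term, so the bound below implies the bound stated there; see
Appendix~\ref{app:form}.

Both exponents can be put in one form. Let
\[
\phi^{\CDMC}(Q)=\min_{W\in\calA}D(Q_{XS^aY}\|Q_{XS^a}W),\qquad
\phi^{\CAM}(Q)=\begin{cases}0&\text{if }\phi^{\CDMC}(Q)=0,\\
\infty&\text{otherwise,}\end{cases}
\]
and write $\phi$ for the function that belongs to the model at hand. Let
\begin{align}
\Delta(Q)&=D(Q\|p_S\,Q_{XU|S^e}\,Q_{Y|XS^a})\nonumber\\
&=-\eE_Q\log p_S(S)+H_Q(XU|S^e)-H_Q(XS^a)-H_Q(US^eS^d|XS^aY).
\label{eq:Delta}
\end{align}
The divergence in (\ref{eq:Er}) equals $\Delta(Q)+D(Q_{XS^aY}\|Q_{XS^a}W)$.
In both models, therefore,
\begin{gather}
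E_{r,L}(R)=\inf_\lambda\ \sup_{V\in\calV_L(\lambda)}F(\lambda V),\nonumber\\
F(P)=\min_{Q:\,Q_{S^eXU}=P}\big[\Delta(Q)+\phi(Q)+|J(Q)-R|^+\big].
\label{eq:F}
\end{gather}
Since $\calA$ is compact, $\phi$ is l.s.c., and hence so is the bracket in
(\ref{eq:F}). Thus the minimum is attained. By passing to a convergent
subsequence of minimizers, we see that $F$ is l.s.c.\ as well.

\begin{lemma}
\label{lem:prop}
(i) $E_{r,L}(R)$ is nondecreasing in $L$.
(ii) $E^{\CDMC}_{r,L}(R)\le E^{\CAM}_{r,L}(R)\le|C_L-R|^+$.
(iii) $E_{r,L}(R)>0$ if $R<C_L$.
\end{lemma}

\begin{proof}
(i) Adding a letter of probability zero to $\calU$ does not change $F$.

(ii) We have $\phi^{\CDMC}\le\phi^{\CAM}$. For the second inequality take
$\lambda=p_{S^e}$ and $Q=p_SVW$.

(iii) Let $V$ attain $C_L$. Then $F(p_{S^e}V)>0$, since the bracket can vanish
only at some $Q=p_SVW$ with $J(Q)\le R$. Suppose that the supremum over
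$\calV_L(\lambda_n)$ tends to zero for some sequence $\lambda_n$. This supremum
is at least $D(\lambda_n\|p_{S^e})$, so $\lambda_n\to p_{S^e}$. Choose
$V_n\in\calV_L(\lambda_n)$ with $\lambda_nV_n\to p_{S^e}V$, using
Lemma~\ref{lem:round} under maximum cost and $V_n=V$ under expected cost. Then
$F(\lambda_nV_n)\to0$, which contradicts lower semicontinuity.
\end{proof}

\begin{theorem}[Moulin and Wang]
\label{thm:main}
For either attack model and either cost constraint,
\[
E(R)\ge E_r(R):=\lim_{L\to\infty}E_{r,L}(R),
\]
and $E_r(R)=0$ if and only if $R\ge C$. Each exponent $E_{r,L}(R)$ is achieved
by deterministic codes in the CDMC model and by randomly modulated codes in the
CAM model.
\end{theorem}

\begin{remark}
In data hiding, $\calA$ is often defined by a distortion bound
$\eE\,d(X,Y)\le D_2$ and so depends on the distribution of $(X,S^a)$. If the
bound is imposed at the type of $(\bx,\bs^a)$, the same proof applies. The
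minimum defining $\phi^{\CDMC}(Q)$ is then taken over $\calA(Q_{XS^a})$, and it
remains l.s.c.\ because the constraint is closed in the pair $(Q_{XS^a},W)$.
\end{remark}

\subsection{Capacity}

Theorem~\ref{thm:main} gives the following at once.

\begin{corollary}
For either attack model and either cost constraint, every rate $R<C$ is
achievable.
\end{corollary}

Theorems~3.6 and 3.7 of \cite{MW} also assert that no larger rate is achievable.
The auxiliary variable in that argument \cite[(7.5)]{MW} contains past channel
outputs. Its distribution therefore varies with the attack, whereas in $C_L$ the
transmit channel is chosen first. The following example, due to \cite{NEC} for a
receiver that knows the channel, shows that the assertion is false in general.
A proof is included in Appendix~\ref{app:NEC}.

\begin{proposition}
\label{prop:NEC}
There is a problem with $|\calA|=2$ in which $C\le\log\frac43<0.42$, while every
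rate below $\frac12$ is achievable in both attack models.
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

The statement about the zeros of $E_r$ follows from Lemma~\ref{lem:prop}.
It remains to fix $L$ and construct codes with exponent at least $E_{r,L}(R)$.
Every attack in the given class satisfies
\begin{equation}
A(T_{\by|\bx\bs^a}\,|\,\bx,\bs^a)\le2^{-N\phi(p_{\bx\bs^a\by})},
\label{eq:attack}
\end{equation}
by (\ref{eq:prob}) in the CDMC model and by definition in the CAM model. (Note
that $\phi(Q)$ depends only on $Q_{XS^aY}$.) The error bound will use no other
property of $A$.

To each type $\lambda$ on $\calS^e$ we assign a joint type $P_\lambda$ of
$(S^e,X,U)$ with marginal $\lambda$, to be chosen in Step~3. The codebook is the
table of labels $\tau$ from Lemma~\ref{lem:match}.

\medskip\noindent\underline{\bf Encoder}.
Given $m$ and a sequence $\bs^e$ of type $\lambda$, consider all $\bu$ for which
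$p_{\bs^e\bu}$ is the $(S^e,U)$-marginal of $P_\lambda$. Select the one with the
smallest label $\tau(m,\bu)$. Send a sequence $\bx$ drawn uniformly from those
with $p_{\bs^e\bx\bu}=P_\lambda$. These draws are made in advance for all
$(m,\bs^e,\bu)$, independently of $\tau$, and are part of the code.

\medskip\noindent\underline{\bf Decoder}.
Given $(\by,\bs^d)$, output the message in the pair $(m',\bu')$ that minimizes
\begin{equation}
\tau(m',\bu')\,|T_{\bu'|\by\bs^d}|.
\label{eq:decoder}
\end{equation}

\noindent{\bf Step 1} ({\em Fixed sequences}).
Put $\nu=(N+1)^{L|\calS||\calX||\calY|}$. Fix $m$ and sequences
$(\bs,\bx,\bu,\by)$ of joint type $Q$, and let $\lambda=Q_{S^e}$. Let
$\beta(m,\bs,\bx,\bu,\by)$ be the probability, over the code, that the encoder
selects $(\bx,\bu)$ on input $(\bs^e,m)$ and the decoder does not output $m$ on
input $(\by,\bs^d)$. It is zero unless $Q_{S^eXU}=P_\lambda$.

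In that case, apply Lemma~\ref{lem:match} with $T=T_{\bu|\bs^e}$ and
$k(\bu')=|T_{\bu'|\by\bs^d}|$. The encoder's pair is uniform on
$T_{\bx\bu|\bs^e}$. Each conditional type class contributes exactly $1$ to
$\sum_{\bu'}1/k(\bu')$, so this sum is at most $\nu$. Using (\ref{eq:size}), we
obtain
\begin{equation}
\beta\le\frac1{|T_{\bx\bu|\bs^e}|}
\min\left\{1,\ \nu\,2^{NR}\,\frac{|T_{\bu|\by\bs^d}|}{|T_{\bu|\bs^e}|}\right\}
\le\nu^3\,2^{-N[H_Q(XU|S^e)+|J(Q)-R|^+]}.
\label{eq:beta}
\end{equation}

\noindent{\bf Step 2} ({\em Counting}).
Averaging (\ref{eq:Pe}) over the code gives
\[
\eE P_e(f_N,g_N,A)=\frac1{|\calM|}\sum_m\ \sum_{\bs,\bx,\bu,\by}
p_S^N(\bs)\,A(\by|\bx,\bs^a)\,\beta(m,\bs,\bx,\bu,\by).
\]
Consider the terms of joint type $Q$. In all of them
$p_S^N(\bs)=2^{N\eE_Q\log p_S(S)}$. There are at most $2^{NH_Q(XS^a)}$ choices of
$(\bx,\bs^a)$. For each choice, the possible $\by$ have total $A$-weight at most
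$2^{-N\phi(Q)}$, by (\ref{eq:attack}). For each $(\bx,\bs^a,\by)$ there are at
most $2^{NH_Q(US^eS^d|XS^aY)}$ choices of $(\bu,\bs^e,\bs^d)$. Multiply these
four factors by (\ref{eq:beta}) and compare with (\ref{eq:Delta}). For each $m$,
a type with $Q_{S^eXU}=P_\lambda$ contributes at most
\[
\nu^3\,2^{-N[\Delta(Q)+\phi(Q)+|J(Q)-R|^+]}\le\nu^3\,2^{-NF(P_\lambda)}.
\]
There are at most $\nu$ types, so for every attack
\begin{equation}
\eE P_e(f_N,g_N,A)\le\nu^4\,2^{-N\min_\lambda F(P_\lambda)}.
\label{eq:bound}
\end{equation}

\noindent{\bf Step 3} ({\em Maximum cost}).
Let $P_\lambda$ maximize $F$ over the joint types with marginal $\lambda$ and
cost at most $D_1$. Such types exist because $\gamma(\lambda)\le D_1$, and the
resulting code meets the cost constraint. Let $\lambda_N$ attain the minimum in
(\ref{eq:bound}). Pass to a subsequence along which $F(P_{\lambda_N})$ tends to
its lower limit and $\lambda_N$ tends to some $\lambda$. For any
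$V\in\calV_L(\lambda)$, Lemma~\ref{lem:round} provides types $P'_N\to\lambda V$
that compete in the definition of $P_{\lambda_N}$. Since $F$ is l.s.c.,
\[
\lim F(P_{\lambda_N})\ge\liminf F(P'_N)\ge F(\lambda V).
\]
Taking the supremum over $V$ shows that the left side is at least $E_{r,L}(R)$.
As $\log\nu=o(N)$, we conclude from (\ref{eq:bound}) that $E(R)\ge E_{r,L}(R)$.

\medskip\noindent{\bf Step 4} ({\em Expected cost}).
Let $\kappa(\lambda)=\max_{s^e}\lambda(s^e)/p_{S^e}(s^e)$. In Step~3, replace the
budget $D_1$ for the type $\lambda$ by
\[
b_N(\lambda)=\gamma(\lambda)+
\frac{\kappa(\lambda)}{\eE\,\kappa(p_{\bS^e})}\,\big[D_1-\gamma(p_{S^e})\big]
\ \ge\ \gamma(\lambda),
\]
where $p_{\bS^e}$ is the random type of the encoder's state sequence. Then
$\eE\,b_N(p_{\bS^e})=D_1$, so the code meets the constraint. By the law of large
numbers, $\eE\,\kappa(p_{\bS^e})\to1$. The excess cost
$\Gamma(s^e,x)-\min_{x'}\Gamma(s^e,x')$ is nonnegative, so for
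$V\in\calV_L(\lambda)$ and $\lambda_N\to\lambda$,
\[
\Gamma(\lambda V)\le\gamma(\lambda)+
\kappa(\lambda)\big[\Gamma(p_{S^e}V)-\gamma(p_{S^e})\big]
\le\lim b_N(\lambda_N).
\]
Thus Lemma~\ref{lem:round} applies, and the rest of Step~3 is unchanged.
This completes the proof that $E(R)\ge E_r(R)$.

\medskip\noindent{\bf Step 5} ({\em Reducing the randomness}).
The nonnegative kernel
\[
\bar A(\by|\bx,\bs^a)=2^{-N\phi(p_{\bx\bs^a\by})}\big/\,|T_{\by|\bx\bs^a}|
\]
satisfies (\ref{eq:attack}). Step~2 did not require $A$ to sum to one, so
(\ref{eq:bound}) holds for $\bar A$. Fix a realization $(f_N,g_N)$ for which
$P_e(f_N,g_N,\bar A)$ is at most its mean. Its cost is still $\Gamma(P_\lambda)$
on every state sequence of type $\lambda$.

An attack that is invariant under permutations of the coordinates is constant on
conditional type classes. By (\ref{eq:attack}) it is bounded pointwise by
$\bar A$, so the fixed code obeys the bound (\ref{eq:bound}) against it.
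This covers all CDMC attacks. In the CAM model, modulate the fixed code randomly.
Because the state is i.i.d., this has the same effect as replacing the attack by
its average over all permutations \cite{SM,MW}, which is an invariant CAM attack.
\hfill$\Box$

\section{Discussion}
\label{sec:discussion}

The labels do the work of the stack of arrays in \cite{MW}. The winning label has
mean about $1/|T_{\bu|\bs^e}|$, so it carries the information about the state
type that the decoder needs. The score (\ref{eq:decoder}) of the transmitted pair
is then of exponential order $2^{-NJ(Q)}$, and the best score of an incorrect
message is of order $2^{-NR}$. The term $|J(Q)-R|^+$ appears with no depth or
penalty to tune. Since a smallest label always exists, the encoder never fails.

The two attack models differ only in the function $\phi$, and the proof applies
to any class of attacks that satisfies (\ref{eq:attack}) with an l.s.c.\
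$\phi\ge0$. In the randomized code, the codebook and the decoder do not depend on
$p_S$, $\calA$, $\Gamma$ or $D_1$. These data enter only through the encoder's
choice of the types $P_\lambda$.

\appendix

\section{Two Points in the Formulation of \cite{MW}}
\label{app:form}

{\bf The cost constraint.}
Definition~2.10 of \cite{MW} measures the cost of a transmit channel under
$p_{S^e}$. We have kept this for expected cost. For maximum cost, the proof in
\cite{MW} measures it under the state type (see (5.3) there), as we do in
(\ref{eq:transmit}). The theorem would be false otherwise.

To see this, let $S^e$ be a uniform bit, let $S^a$ and $S^d$ be absent, and let
the only channel be $Y=X$ on $\{0,\dots,255\}$. Take
$\Gamma(s^e,x)=\iI\{s^e=1,\,x\ne0\}$ and $D_1=\frac12$. Under $p_{S^e}$ every $V$
is feasible. Choosing $U=X$ uniform and independent of $S^e$ gives $J=8$, hence
an exponent of at least $2$ at $R=6$. However, the all-ones state has probability
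$2^{-N}$, and under maximum cost it leaves at most $2^N256^{N/2}=2^{5N}$ inputs
for $2^{6N}$ messages. So $E(6)\le1$.

\medskip\noindent{\bf The CAM formula.}
In the CAM model the divergence in (\ref{eq:Er}) equals
\[
\Delta(Q)=D(Q_S\|p_S)+I_Q(XU;S^aS^d|S^e)+I_Q(Y;US^eS^d|XS^a).
\]
Formula (3.12) of \cite{MW} displays only the first and third terms, although the
proof of Corollary~3.5 there treats their sum as the full divergence. The middle
term is nonnegative, so Theorem~\ref{thm:main} also gives the lower bound as
displayed. The two formulas agree when $(S^a,S^d)$ is a function of $S^e$.
In general, the middle term is needed for positivity below $C$.

For example, let $S^e$ and $S^d$ be absent, $\Gamma=0$, $X$ binary, and $S^a$
uniform on $\{0,1,*\}$. The only channel outputs $X$ if $S^a=*$, and $S^a$
otherwise. On average it is binary symmetric with crossover probability
$\frac13$, so $C>0$. Given any law of $(X,U)$, let $x_0$ be a most likely value
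of $X$. Build $Q$ by setting $S^a=1-x_0$ on an event of probability $\frac13$
that is independent of $(X,U)$. The complement of this event meets $\{X=x_0\}$
with probability at least $\frac13$. Set $S^a=*$ on a part of this intersection
of probability $\frac13$, and $S^a=x_0$ elsewhere. Then $Y=1-x_0$ exactly on the
first event, so $J(Q)=0$. The first and third terms vanish too, so the displayed
formula is zero at every rate.

\section{Proof of Proposition~\ref{prop:NEC}}
\label{app:NEC}

Let $S^e=S^a=S$ be a uniform bit, $S^d$ absent, $\Gamma=0$, and $X$ binary.
The two channels $W_1$ and $W_2$ output $Y_1=\max(X,S)$ and $Y_2=\min(X,S)$.

\medskip\noindent{\bf Step 1} ({\em The value of $C$}).
The binary entropy function satisfies the tangent bound
$h(t)\le\log\frac43+t\log3$. Fix any $V$, and put
\[
q=\Pr[S=1|U],\qquad a_1=\Pr[Y_1=0|U]\le1-q,\qquad a_2=\Pr[Y_2=1|U]\le q.
\]
Applying the tangent bound to $H(Y_i)=h(\eE a_i)$ gives
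\[
J(p_SVW_1)+J(p_SVW_2)\le2\log\tfrac43-2+
\eE\big[2h(q)-h(a_1)-h(a_2)+(a_1+a_2)\log3\big].
\]
The bracket is convex in $(a_1,a_2)$. At the corners of $[0,1-q]\times[0,q]$ it
equals $2h(q)$, $h(q)+(1-q)\log3$, $h(q)+q\log3$ and $\log3$. All four values are
at most $2$, the middle two by the tangent bound. Hence $C\le\log\frac43$.

\medskip\noindent{\bf Step 2} ({\em Rates below $\frac12$}).
For the channel $W_i$ alone, take $X$ uniform and independent of $S$, and
$U=Y_i$. Then $J=H(Y_i|S)=\frac12$. By Theorem~\ref{thm:main}, at any rate below
$\frac12$ there are deterministic codes $(f^i,g^i)$ with vanishing error on
$W_i$. The channel $W_1$ reads its input only where $S=0$, and $W_2$ only where
$S=1$. Send the letters of $f^1$ in the former positions and those of $f^2$ in
the latter.

Precede the block by $\lceil\sqrt N\,\rceil$ zeros. Decode with $g^2$ if they all
arrive as zeros, and with $g^1$ otherwise. The channel is misidentified with
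probability at most $2^{-\sqrt N}$, so the error probability vanishes on both
channels. A CAM attack must apply one of the two deterministic maps to the entire
transmission. Its error probability is therefore at most the sum of the two
memoryless error probabilities.
\hfill$\Box$

\end{document}
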